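\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Square-Root Law for State Masking Over a Two-State Compound Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study communication over a two-state compound channel whose state must stay hidden, in total variation, from an observer of the output. Salehkalaibar, Yassaee, Tan and Ahmadipour gave an inner bound on the throughput-key region and, for binary inputs, an upper bound on the throughput that matches it in special cases. We give short, self-contained proofs of these results. Each codebook is built in one greedy pass that controls both the maximum error probability and the output distribution, so nothing is expurgated. The only limit theorems needed are the law of large numbers and the classical central limit theorem. The shorter converse is also sharper: for binary inputs, their achievable throughput is always optimal, at every error probability in $(0,1)$. Their Gaussian example needs no separate argument.
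\end{abstract}

\section{Introduction}

This paper gives a simpler derivation of the limits of state masking over a compound channel, a problem studied by Salehkalaibar, Yassaee, Tan and Ahmadipour~\cite{SYTA}. The channel is one of $W_1,W_2$ and does not change during a block of $n$ uses. The transmitter and the receiver know which one it is, and they share a secret key. An adversary sees the output and tries to identify the channel. The two output distributions must therefore be within total variation distance $\delta$, while every message must be decoded reliably under every key.

The main theorem of~\cite{SYTA} is an inner bound on the achievable message and key lengths, both measured in units of $\sqrt n$. Its proof draws a random codebook and bounds the mean decoding error and the mean covering error separately. It then uses two concentration inequalities and a union bound over large sub-codebooks to justify an expurgation. The inner bound is accompanied by a converse and an optimality theorem for binary inputs.

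We prove all three theorems. For the inner bound, we choose the codewords one at a time. At every step, almost every candidate can be given a decoding set disjoint from those already used for its key. Restricting attention to these candidates barely changes their average output distribution. Among them, one increases the accumulated squared covering error by no more than the average, and we take that one. For the converse, we show that reliability forces almost all codewords to be heavy in \emph{both} states, and we then apply a linear test.

\subsection{Related Works}

State masking was studied by Merhav and Shamai~\cite{MS} and, with near-independence of state and output, by Wang and Wornell~\cite{WW}. The square-root law comes from covert communication~\cite{BGT,WWZ,Bloch}. The only earlier proofs that we know of the theorems treated here are in~\cite{SYTA} and its precursor~\cite{SYT}. They draw on the expurgation and testing arguments of Tahmasbi and Bloch~\cite{TB}. Other covert coding theorems that require reliability for every key also repair a random code, by expurgation~\cite{ZT,YYWZ} or by regrouping codewords~\cite{ZBBJ}.

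Our coding lemma merges two classical procedures: Feinstein's sequential choice of decoding sets~\cite{Feinstein}, and the Maurey--Jones approximation of an average in Hilbert space~\cite{Pisier,Jones}. Truncating likelihood ratios before taking second moments is standard in soft covering~\cite{Hayashi,Cuff}, and we take these ratios relative to the off-symbol output as in~\cite{Bloch}. The closest construction is that of Takahashi and Watanabe~\cite{TW}. They build resolvability codes sequentially by multiplicative weights, with no decoding requirement.

Our Gaussian limit is an instance of Le Cam's local asymptotic normality~\cite[Ch.~7]{vdV}. It is applied to the overlap of two densities, which is also the starting point of the finer analysis in~\cite{ZZL}. The converse uses Wolfowitz's counting argument~\cite{Wolfowitz} and the linear tests of~\cite{TB,SYTA}. Everything that we need from these works is proved below.

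\subsection{Main Contributions}

\begin{itemize}
\item We prove the full inner bound of~\cite[Thm.~1]{SYTA}, including its key length and its boundary points (Theorem~\ref{thm:inner}). One greedy lemma replaces random coding, soft covering, concentration and expurgation.
\item We prove a converse for every $\epsilon\in(0,1)$ (Theorem~\ref{thm:upper}). It implies~\cite[Thm.~2]{SYTA} (Corollary~\ref{cor:old}).
\item We deduce the optimal throughput for binary inputs (Theorem~\ref{thm:opt}). This contains~\cite[Thm.~3]{SYTA} and removes its assumptions of equal divergences and vanishing error.
\end{itemize}

\subsection{Notation}

Logarithms are natural, $\Phi$ is the standard normal distribution function, $\w(x^n)$ is the Hamming weight, and $P^{\times n}$ is a product distribution. Relative entropy is written $D(\cdot\|\cdot)$, and $D(W\|Q|P)\triangleq\sum_xP(x)D(W(\cdot|x)\|Q)$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2$ of the reference measure in use: $Q_0$ on $\mathcal Y$, $Q_0^{\times n}$ on $\mathcal Y^n$, and $\nu$ in Lemma~\ref{lem:greedy}. If $P$ and $Q$ have densities $p$ and $q$ with respect to $\nu$, then
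\begin{equation}
d_{\TV}(P,Q)=\sup_{\mathcal E}\{P(\mathcal E)-Q(\mathcal E)\}=1-\E_\nu[\min\{p,q\}].\label{eq:tv}
\end{equation}

\subsection{Organization}

Section~\ref{sec:model} fixes the model, Section~\ref{sec:main} contains the theorems, and Section~\ref{sec:end} concludes. The three lemmas are proved in the appendices.

\section{System Model and Definitions}\label{sec:model}

The memoryless channels $W_1,W_2$ have a finite input alphabet $\mathcal X$ and an output alphabet $\mathcal Y$. They share an off-symbol $0$, meaning that $W_1(\cdot|0)=W_2(\cdot|0)\triangleq Q_0$. We assume that the densities
\begin{equation}
\ell_{s,x}\triangleq\frac{\mathrm dW_s(\cdot|x)}{\mathrm dQ_0}\quad\text{exist and belong to }L^2(Q_0).\label{eq:assume}
\end{equation}
For finite $\mathcal Y$, this is exactly the absolute continuity assumed in~\cite{SYTA}. Our proofs allow any measurable space $\mathcal Y$.

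\begin{definition}
Let $\epsilon,\delta\in(0,1)$. An $(n,|\cM|,|\cK|,\epsilon,\delta)$-code assigns a codeword $x_s^n(m,k)\in\mathcal X^n$ and a decoding set $\mathcal D_s(m,k)\subseteq\mathcal Y^n$ to each state $s\in\{1,2\}$, message $m\in\cM$ and key $k\in\cK$. For fixed $(s,k)$, the decoding sets are disjoint. We require
\[
W_s^n\big(\mathcal D_s(m,k)\,\big|\,x_s^n(m,k)\big)\ge1-\epsilon\quad\text{for all }s,m,k,
\qquad\text{and}\qquad d_{\TV}(Q_1^n,Q_2^n)\le\delta,
\]
where $Q_s^n\triangleq\frac1{|\cM||\cK|}\sum_{m,k}W_s^n(\cdot|x_s^n(m,k))$.
\end{definition}

\begin{definition}
The region $\mathcal L^*_{\TV}(\epsilon,\delta)$ consists of the pairs $(L,S)\in\mathbb R_+^2$ for which some sequence of such codes has
\[
\liminf_{n\to\infty}\frac{\log|\cM|}{\sqrt n}\ge L,\qquad\limsup_{n\to\infty}\frac{\log|\cK|}{\sqrt n}\le S.
\]
The supremum of $L$ over this region is $L^*_{\TV}(\epsilon,\delta)$, and its limit as $\epsilon\downarrow0$ is $L^*_{\TV}(0^+,\delta)$.
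\end{definition}

Only large $n$ matters, since a single all-zero codeword is always a valid code. Throughout, we put
\[
c_\delta\triangleq2\Phi^{-1}\Big(\frac{1+\delta}2\Big)>0,\qquad\text{so that}\qquad2\Phi(c_\delta/2)-1=\delta.
\]
Let $\ell_{s,x^n}$ be the density of $W_s^n(\cdot|x^n)$ with respect to $Q_0^{\times n}$. Because $\ell_{s,0}=1$ and $t\log^2t\le1+t^2$, we have
\begin{equation}
\log\ell_{s,x^n}(y^n)=\sum_{i:\,x_i\ne0}\log\ell_{s,x_i}(y_i),\qquad
C\triangleq\max_{s,x}\E_{W_s(\cdot|x)}\big[\log^2\ell_{s,x}(Y)\big]<\infty.\label{eq:llr}
\end{equation}

\section{Main Results and Discussions}\label{sec:main}

We begin with achievability, and then turn to the converse and the optimal throughput.

\subsection{An Inner Bound to $\mathcal L^*_{\TV}(\epsilon,\delta)$}

For $s\in\{1,2\}$, take $\gamma_s>0$ and an input distribution $\bar P_s$ with $\bar P_s(0)=0$. Let $\bar Q_s$ be its output distribution under $W_s$, and define
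\[
I_s\triangleq\gamma_sD(W_s\|Q_0|\bar P_s),\qquad
g_s\triangleq\gamma_s\Big(\frac{\mathrm d\bar Q_s}{\mathrm dQ_0}-1\Big),\qquad
\Omega\triangleq\|g_1-g_2\|^2.
\]
Expanding the square shows that $\Omega$ is the quantity $\Omega(\gamma_1,\gamma_2;Q_0,\bar Q_1,\bar Q_2)$ of~\cite{SYTA}. Write $I_{\min}\triangleq\min_sI_s$ and $I_{\max}\triangleq\max_sI_s$.

\begin{theorem}[{\cite[Thm.~1]{SYTA}}]\label{thm:inner}
If $\Omega\le c_\delta^2$, then $\mathcal L^*_{\TV}(\epsilon,\delta)$ contains every $(L,S)\in\mathbb R_+^2$ with
\[
L\le I_{\min}\qquad\text{and}\qquad S\ge I_{\max}-I_{\min}.
\]
\end{theorem}

\begin{IEEEproof}
In each state we build a reliable code whose output is close to a product distribution. We then compare the two product distributions.

\underline{\textit{Preparations}}: Let $P_{s,n}$ draw a symbol from $\bar P_s$ with probability $\gamma_s/\sqrt n$, and the symbol $0$ otherwise. Feed $X^n\sim P_{s,n}^{\times n}$ into $W_s^n$. The output $Y^n$ has a product distribution $Q_{s,n}^{\times n}$ with density
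\begin{equation}
\Lambda_s(y^n)=\prod_{i=1}^n\Big(1+\frac{g_s(y_i)}{\sqrt n}\Big),\qquad
\|\Lambda_s\|^2=\Big(1+\frac{\|g_s\|^2}n\Big)^n\le e^{\|g_s\|^2}.\label{eq:Lambda}
\end{equation}
By~\eqref{eq:llr}, $\log\ell_{s,X^n}(Y^n)$ is a sum of $n$ i.i.d.\ terms, each with mean $I_s/\sqrt n$ and second moment at most $C\gamma_s/\sqrt n$. Chebyshev's inequality gives
\begin{equation}
\Prob\big(|\log\ell_{s,X^n}(Y^n)-\sqrt nI_s|>n^{1/3}\big)\le C\gamma_sn^{-1/6}.\label{eq:cheb}
\end{equation}

\underline{\textit{Codebook Construction}}: We use the following one-shot statement.

\begin{lemma}\label{lem:greedy}
Let $W$ be a channel with finitely many inputs, and let each $W(\cdot|x)$ have a density $\ell_x\in L^2(\nu)$ with respect to a probability measure $\nu$. Let $X$ be a random input whose output $Y$ has distribution $Q$ and density $\Lambda$. For $0<A\le B$, put
\[
\eta\triangleq\Prob\big(\ell_X(Y)\notin[A,B]\big),\qquad
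\theta\triangleq\frac1\epsilon\bigg(\eta+\|\Lambda\|\sqrt{\frac{|\cM|-1}A}\bigg).
\]
If $\theta<1$, there are codewords $x(m,k)$ and decoding sets, disjoint for each fixed $k$, such that every pair $(m,k)$ has error probability at most $\epsilon$ and
\[
d_{\TV}\bigg(Q,\frac1{|\cM||\cK|}\sum_{m,k}W(\cdot|x(m,k))\bigg)\le\eta+\theta+\sqrt{\frac B{|\cM||\cK|}}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:greedy}. For both states, choose
\[
|\cM|=\big\lceil e^{\sqrt nI_{\min}-2n^{1/3}}\big\rceil,\qquad
|\cK|=\big\lceil e^{\sqrt n(I_{\max}-I_{\min})+4n^{1/3}}\big\rceil.
\]
In state $s$, apply the lemma to $W_s^n$ and $X^n$ with $\nu=Q_0^{\times n}$, $A=e^{\sqrt nI_s-n^{1/3}}$ and $B=e^{\sqrt nI_s+n^{1/3}}$. Both $(|\cM|-1)/A$ and $B/(|\cM||\cK|)$ are at most $e^{-n^{1/3}}$. Hence $\eta,\theta\to0$ by~\eqref{eq:Lambda} and~\eqref{eq:cheb}. For large $n$, we obtain codes with maximum error probability at most $\epsilon$ and
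\begin{equation}
d_{\TV}(Q_s^n,Q_{s,n}^{\times n})\to0,\qquad s\in\{1,2\}.\label{eq:cover}
\end{equation}

\underline{\textit{The Masking Constraint}}: The two product distributions behave like two Gaussians whose means are $\sqrt\Omega$ apart.

\begin{lemma}\label{lem:clt}
We have $\limsup_{n\to\infty}d_{\TV}(Q_{1,n}^{\times n},Q_{2,n}^{\times n})\le2\Phi(\sqrt\Omega/2)-1$.
\end{lemma}

The proof is in Appendix~\ref{app:clt}. If $\Omega<c_\delta^2$, then Lemma~\ref{lem:clt}, \eqref{eq:cover} and the triangle inequality give $d_{\TV}(Q_1^n,Q_2^n)\le\delta$ for large $n$. This proves the theorem in that case.

\underline{\textit{The Boundary}}: Suppose that $\Omega=c_\delta^2$. For $j\ge2$, multiplying both $\gamma_s$ by $1-1/j$ scales both $I_s$ by the same factor and makes the constraint strict. Choose $n_2<n_3<\cdots$ so that, for $n\ge n_j$, the resulting code is valid and its normalized message and key lengths are within $1/j$ of their limits. Using it for $n_j\le n<n_{j+1}$ achieves $(I_{\min},I_{\max}-I_{\min})$.
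\end{IEEEproof}

\subsection{An Upper Bound on $L^*_{\TV}(\epsilon,\delta)$ and an Optimality Result}

As in the converse of~\cite{SYTA}, let $\mathcal X=\{0,1\}$. Put $\DD_s\triangleq D(W_s(\cdot|1)\|Q_0)$. If some $\DD_s$ is zero, the output in that state does not depend on the input, so $|\cM|\le1/(1-\epsilon)$ and $L^*_{\TV}(\epsilon,\delta)=0$. We therefore assume $\DD_1,\DD_2>0$ and define
\[
h_s\triangleq\ell_{s,1}-1,\qquad u_s\triangleq\frac{h_s}{\DD_s},\qquad\chi_s\triangleq\|h_s\|^2,\qquad\rho\triangleq\ip{h_1}{h_2}.
\]
Thus $\chi_s$ is the chi-squared divergence of $W_s(\cdot|1)$ from $Q_0$. The next theorem is proved after we have drawn its consequences.

\begin{theorem}\label{thm:upper}
Let $T\in L^2(Q_0)$ have mean zero and satisfy $\ip T{u_1}\ge0\ge\ip T{u_2}$. Then every $(L,S)\in\mathcal L^*_{\TV}(\epsilon,\delta)$ satisfies
\begin{equation}
L\,\ip T{u_1-u_2}\le c_\delta\|T\|.\label{eq:upper}
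\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Thm.~2]{SYTA}}]\label{cor:old}
Let $\varphi\in[0,1]$ satisfy $(1-\varphi)\rho\le\varphi\chi_1$ and $\varphi\rho\le(1-\varphi)\chi_2$, and put $T\triangleq\varphi h_1-(1-\varphi)h_2$. Whenever the denominator is nonzero,
\[
L^*_{\TV}(0^+,\delta)\le L^*_{\TV}(\epsilon,\delta)\le\frac{c_\delta\|T\|}{\ip T{h_1}-\ip T{h_2}}\cdot\max_s\DD_s.
\]
In the notation of~\cite{SYTA}, $\|T\|^2=\Delta(\varphi)$ and $\ip T{h_s}=\mathrm D_s(\varphi)$.
\end{corollary}

\begin{IEEEproof}
The conditions on $\varphi$ say that $\ip T{h_1}\ge0\ge\ip T{h_2}$. So Theorem~\ref{thm:upper} applies, and $\ip T{u_1-u_2}\ge\ip T{h_1-h_2}/\max_s\DD_s$.
\end{IEEEproof}

\begin{theorem}[Optimal Throughput]\label{thm:opt}
For all $\epsilon,\delta\in(0,1)$,
\[
L^*_{\TV}(\epsilon,\delta)=
\begin{cases}
\dfrac{c_\delta\,\DD_1\DD_2}{\sqrt{\chi_1\DD_2^2-2\rho\,\DD_1\DD_2+\chi_2\DD_1^2}}
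&\text{if }\rho\le\min\Big\{\dfrac{\chi_1\DD_2}{\DD_1},\dfrac{\chi_2\DD_1}{\DD_2}\Big\},\\[3ex]
c_\delta\sqrt{\dfrac{\min\{\chi_1\DD_2^2,\chi_2\DD_1^2\}}{\chi_1\chi_2-\rho^2}}&\text{otherwise},
\end{cases}
\]
where a zero denominator means $+\infty$. The case $\DD_1=\DD_2$, $\epsilon\downarrow0$ is~\cite[Thm.~3]{SYTA}.
\end{theorem}

\begin{IEEEproof}
Label the states so that $\|u_1\|\le\|u_2\|$, that is, $\chi_1\DD_2^2\le\chi_2\DD_1^2$. Set
\[
t\triangleq\max\Big\{1,\frac{\ip{u_1}{u_2}}{\|u_1\|^2}\Big\},\qquad T\triangleq tu_1-u_2.
\]
In the first case of the theorem, $t=1$ and $\|T\|=\|u_1-u_2\|$. In the second, $t>1$ and $\|T\|^2=\|u_2\|^2-\ip{u_1}{u_2}^2/\|u_1\|^2$. In both cases the claimed value is $c_\delta/\|T\|$.

For $L>0$, the choice $\gamma_1=tL/\DD_1$, $\gamma_2=L/\DD_2$ gives $I_{\min}=L$ and $\Omega=L^2\|T\|^2$. By Theorem~\ref{thm:inner}, the pair $(L,(t-1)L)$ is achievable whenever $L\|T\|\le c_\delta$.

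Conversely, the definition of $t$ gives $\ip T{u_1}\ge0$ and $(t-1)\ip T{u_1}=0$, so $\ip T{u_1-u_2}=\|T\|^2$. The Cauchy--Schwarz inequality and the labeling give $t\|u_1\|\le\|u_2\|$, and hence $\ip T{u_2}\le0$. Theorem~\ref{thm:upper} now yields $L\|T\|^2\le c_\delta\|T\|$ for every achievable $L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
We discard the light codewords, and then compare the test statistic with its value on pure noise.

\underline{\textit{Preparations}}: Put $\beta_s\triangleq\ip T{u_s}$ and $T'\triangleq u_1/\|u_1\|-u_2/\|u_2\|$. If $T'=0$, the hypothesis forces $\beta_1=\beta_2=0$ and~\eqref{eq:upper} is trivial. Otherwise $\ip{T'}{u_1}>0>\ip{T'}{u_2}$, and it suffices to prove~\eqref{eq:upper} for $T+\kappa T'$ and let $\kappa\downarrow0$. We may thus assume $\beta_1>0>\beta_2$, and also $\|T\|=1$ and $L>0$. Fix a sequence of codes achieving $(L,S)$, and fix $0<a<b<L$.

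\underline{\textit{Light Codewords}}: Call a codeword $x^n$ of state $s$ \emph{light} if $\w(x^n)\DD_s\le b\sqrt n$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:light}
In each state, the fraction of pairs $(m,k)$ whose codeword is light tends to zero.
\end{lemma}

The proof is in Appendix~\ref{app:light}.

\underline{\textit{The Test}}: Let $Z\triangleq n^{-1/2}\sum_iT(Y_i)$. Suppose that a heavy codeword $x^n$ of weight $w$ is sent in state $1$. Let $Y_i'=Y_i$ where $x_i=0$, and let $Y_i'$ be a fresh independent sample from $Q_0$ where $x_i=1$. Then
\[
Z=\frac1{\sqrt n}\sum_{i=1}^nT(Y_i')+\frac1{\sqrt n}\sum_{i:\,x_i=1}\big(T(Y_i)-T(Y_i')\big).
\]
The $Y_i'$ are i.i.d.\ $Q_0$ whatever the codeword, so the first term is asymptotically standard normal. The second sum consists of $w$ i.i.d.\ terms, which are integrable by~\eqref{eq:assume} and have mean $\ip T{h_1}=\DD_1\beta_1>0$. By the weak law of large numbers, with probability $1-o(1)$ this sum is at least
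\[
\frac ab\,w\,\DD_1\beta_1\ge a\beta_1\sqrt n.
\]
The $o(1)$ is uniform over heavy codewords, because the probability depends only on $w$, and $w>b\sqrt n/\DD_1\to\infty$. The same reasoning applies to $-T$ in state $2$. Averaging over $(m,k)$ and using Lemma~\ref{lem:light}, we get for every fixed $\tau$
\[
Q_1^n(Z\le\tau)\le\Phi(\tau-a\beta_1)+o(1),\qquad Q_2^n(Z>\tau)\le\Phi(a\beta_2-\tau)+o(1).
\]
By~\eqref{eq:tv}, the two left-hand sides add up to at least $1-\delta$. Taking $\tau=a(\beta_1+\beta_2)/2$ and letting $n\to\infty$ gives $1-\delta\le2\Phi(-a(\beta_1-\beta_2)/2)$, that is, $a(\beta_1-\beta_2)\le c_\delta$. Finally, let $a\uparrow L$.
\end{IEEEproof}

\subsection{Example}

In the Gaussian example of~\cite{SYTA}, $Q_0=\mathcal N(0,\sigma^2)$, $W_1(\cdot|1)=\mathcal N(1,\sigma^2)$ and $W_2(\cdot|1)=\mathcal N(-1,\sigma^2)$. The densities $\ell_{s,1}(y)=\exp((\pm2y-1)/(2\sigma^2))$ satisfy~\eqref{eq:assume}, with
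\[
\DD_s=\frac1{2\sigma^2},\qquad\chi_s=e^{1/\sigma^2}-1,\qquad\rho=e^{-1/\sigma^2}-1<0.
\]
The first case of Theorem~\ref{thm:opt} gives~\cite[Cor.~3]{SYTA}, now for every $\epsilon\in(0,1)$:
\[
L^*_{\TV}(\epsilon,\delta)=\frac{\Phi^{-1}\big(\frac{1+\delta}2\big)}{\sigma^2\sqrt{2\big(e^{1/\sigma^2}-e^{-1/\sigma^2}\big)}}.
\]

\subsection{Discussion}

We record what each step replaces in~\cite{SYTA}.
\begin{itemize}
\item Lemma~\ref{lem:greedy} does the work of Lemmas 2--4 there. Those lemmas rely on Shannon's achievability bound, the soft-covering lemma, a concentration theorem for total variation, McDiarmid's inequality and an expansion of mutual information. Lemma~\ref{lem:greedy} uses only averaging and the Markov and Cauchy--Schwarz inequalities.
\item The Berry--Esseen theorem and all third-moment estimates disappear, because both central limit arguments take place under the fixed distribution $Q_0$. We obtain no rate of convergence in Lemma~\ref{lem:clt}, but none of the three theorems asserts or needs one.
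\item The converse in~\cite{SYTA} uses one weight threshold for both states, which produces the factor $\max_s\DD_s$. Lemma~\ref{lem:light} gives each state its own threshold. As a result, the lower bound of~\cite[Cor.~1]{SYTA} is always tight, and the single function $tu_1-u_2$ replaces the two optimization problems solved there.
\end{itemize}

\section{Conclusion}\label{sec:end}

The inner bound for state masking follows from one greedy construction and the central limit theorem. A counting argument and a linear test show that, for binary inputs, it attains the optimal throughput at every error probability. We have not determined the smallest key length needed for a given throughput, and our converse, like that of~\cite{SYTA}, is limited to binary inputs.

\appendices

\section{Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}

Let $\mathcal F_x\triangleq\{y:A\le\ell_x(y)\le B\}$ and $f_x\triangleq\ell_x\mathbf 1_{\mathcal F_x}$. Since $\ell_x$ integrates to one,
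\[
\nu(\mathcal F_x)\le1/A\qquad\text{and}\qquad\|f_x\|^2\le B.
\]
List the $N\triangleq|\cM||\cK|$ pairs $(m,k)$ in any order. We choose their codewords $x_1,\dots,x_N$ in turn, and keep a residual function $R_j$, starting from $R_0=0$.

\underline{\textit{Step 1: Most Inputs Are Decodable}}: At stage $j$, let $\mathcal U_j$ be the union of the sets $\mathcal F_{x_i}$ over the earlier pairs $i$ that have the same key as pair $j$. Then $\nu(\mathcal U_j)\le(|\cM|-1)/A$. Define
\[
\mathcal G_j\triangleq\{x:W(\mathcal F_x\setminus\mathcal U_j\,|\,x)\ge1-\epsilon\}.
\]
By the Markov and Cauchy--Schwarz inequalities,
\begin{equation}
\Prob(X\notin\mathcal G_j)\le\frac{\Prob(Y\notin\mathcal F_X)+\Prob(Y\in\mathcal U_j)}\epsilon
\le\frac{\eta+\|\Lambda\|\sqrt{\nu(\mathcal U_j)}}\epsilon\le\theta<1.\label{eq:good}
\end{equation}

\underline{\textit{Step 2: Choice of the Codeword}}: Let $\bar f_j\triangleq\E[f_X\mid X\in\mathcal G_j]$. Expanding the square, and noting that the cross term has mean zero, we get
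\[
\E\big[\|R_{j-1}+f_X-\bar f_j\|^2\,\big|\,X\in\mathcal G_j\big]
=\|R_{j-1}\|^2+\E\big[\|f_X\|^2\,\big|\,X\in\mathcal G_j\big]-\|\bar f_j\|^2\le\|R_{j-1}\|^2+B.
\]
So we can choose $x_j\in\mathcal G_j$ such that $R_j\triangleq R_{j-1}+f_{x_j}-\bar f_j$ satisfies $\|R_j\|^2\le\|R_{j-1}\|^2+B$. Give $x_j$ the decoding set $\mathcal F_{x_j}\setminus\mathcal U_j$. This set is disjoint from the earlier decoding sets for the same key, and its error probability is at most $\epsilon$. After $N$ stages, $\|R_N\|\le\sqrt{NB}$.

\underline{\textit{Step 3: The Output Distribution}}: For any output event $\mathcal E$, \eqref{eq:good} gives
\[
\ip{\bar f_j}{\mathbf 1_{\mathcal E}}=\Prob(Y\in\mathcal E\cap\mathcal F_X\mid X\in\mathcal G_j)
\ge\Prob(Y\in\mathcal E\cap\mathcal F_X,\ X\in\mathcal G_j)\ge Q(\mathcal E)-\eta-\theta.
\]
Since $\sum_j\ell_{x_j}\ge\sum_jf_{x_j}=\sum_j\bar f_j+R_N$ and $\|\mathbf 1_{\mathcal E}\|\le1$, it follows that
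\[
\frac1N\sum_{j=1}^NW(\mathcal E|x_j)\ge Q(\mathcal E)-\eta-\theta-\frac{\|R_N\|}N\ge Q(\mathcal E)-\eta-\theta-\sqrt{\frac BN}.
\]
As $\mathcal E$ is arbitrary, the lemma follows from~\eqref{eq:tv}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:clt}}\label{app:clt}

Let $Y_1,Y_2,\dots$ be i.i.d.\ $Q_0$. For $t\ge-1/2$,
\[
\Big|\log(1+t)-t+\frac{t^2}2\Big|=\Big|\int_0^t\frac{z^2}{1+z}\,\mathrm dz\Big|\le t^2\min\{1,|t|\}.
\]
Since $g_s\ge-\gamma_s$, this applies to every factor in~\eqref{eq:Lambda} for large $n$. Thus
\[
\log\Lambda_s(Y^n)=\frac1{\sqrt n}\sum_{i=1}^ng_s(Y_i)-\frac1{2n}\sum_{i=1}^ng_s(Y_i)^2+r_{s,n},
\]
where $\E|r_{s,n}|\le\E_{Q_0}[g_s^2\min\{1,|g_s|/\sqrt n\}]\to0$ by dominated convergence.

Choose $v_1,v_2\in\mathbb R^2$ with the same Gram matrix as $g_1,g_2$, so that $|v_1-v_2|=\sqrt\Omega$. Let $G$ be a standard normal vector in $\mathbb R^2$. Each $g_s$ has mean zero, so the bivariate central limit theorem and the law of large numbers give
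\[
\big(\Lambda_1(Y^n),\Lambda_2(Y^n)\big)\to\big(\lambda_1(G),\lambda_2(G)\big)\quad\text{in distribution},\qquad\lambda_s(z)\triangleq e^{v_s\cdot z-|v_s|^2/2}.
\]
By Fatou's lemma for convergence in distribution,
\[
\liminf_{n\to\infty}\E[\min\{\Lambda_1(Y^n),\Lambda_2(Y^n)\}]\ge\E[\min\{\lambda_1(G),\lambda_2(G)\}]=2\Phi(-\sqrt\Omega/2).
\]
For the equality, note that $\lambda_s$ is the density of the law of $G+v_s$ with respect to the law of $G$. If $v_1\ne v_2$, then $\lambda_s$ is the smaller density on the far side of the perpendicular bisector of $v_1$ and $v_2$, and $G+v_s$ falls there with probability $\Phi(-|v_1-v_2|/2)$. If $v_1=v_2$, both sides equal one. The lemma follows from~\eqref{eq:tv}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:light}}\label{app:light}

Fix $b'\in(b,L)$, and send a light codeword $x^n$ with decoding set $\mathcal D$ in state $s$. By~\eqref{eq:llr}, $\log\ell_{s,x^n}(Y^n)$ has mean $\w(x^n)\DD_s\le b\sqrt n$ and variance at most $C\w(x^n)\le Cb\sqrt n/\DD_s$. Splitting $\mathcal D$ according to whether $\ell_{s,x^n}\le e^{b'\sqrt n}$, and using Chebyshev's inequality, we get
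\[
1-\epsilon\le W_s^n(\mathcal D|x^n)\le e^{b'\sqrt n}\,Q_0^{\times n}(\mathcal D)+\frac{Cb}{\DD_s(b'-b)^2\sqrt n}.
\]
For large $n$, every light codeword therefore has $Q_0^{\times n}(\mathcal D)\ge\frac{1-\epsilon}2e^{-b'\sqrt n}$. The decoding sets of a key are disjoint, so each key has at most $\frac2{1-\epsilon}e^{b'\sqrt n}$ messages with light codewords. This bound does not depend on the key, and it is $o(|\cM|)$ because $b'<L$.\hfill$\blacksquare$

\end{document}
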